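\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]

\newcommand{\T}{\mathbb{T}^{d}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the hydrodynamic limit for weakly asymmetric simple exclusion processes in crystal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Tanaka's hydrodynamic limit for weakly asymmetric simple exclusion processes in crystal lattices, under the original hypotheses.
We smooth the empirical density by a heat kernel and compare it with the solution of the limit equation in $L^{2}$, using Gronwall's inequality.
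The one nonlinear term is handled by exchanging two pairs of sites, which changes the averaged law of the process very little in total variation.
The proof needs no block estimates, no change of measure, no Feynman--Kac formula and no tightness argument.
\end{abstract}

\section{Introduction}

Our aim is to give an elementary proof of the main theorem of Tanaka \cite{T}.
That theorem concerns the weakly asymmetric simple exclusion process in a {\it crystal lattice}, a periodic graph such as the hexagonal or the Kagom\'{e} lattice.
The graph is placed in Euclidean space by a discrete harmonic map in the sense of Kotani and Sunada \cite{KS}.
Under diffusive scaling, the density of particles then converges to the solution of a quasi-linear parabolic equation on a flat torus (Theorem \ref{main}).
This extends a result of Kipnis, Olla and Varadhan \cite{KOV}.
The initial profile is only measurable, and the initial distributions are only assumed to satisfy a law of large numbers.

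We first recall how the proof in \cite{T} goes. It follows the entropy method of \cite{GPV} and \cite{KOV}; see \cite{KL} and \cite{Se} for expositions.
A change of measure and the Feynman--Kac formula reduce a super exponential replacement theorem to the one-block and two-blocks estimates.
These are proved by compactness and de Finetti's theorem.
One then proves tightness in the Skorohod space and shows that the limit points are absolutely continuous and solve the equation.
A second Feynman--Kac argument shows that they have finite energy, so that a uniqueness theorem applies.

The proof given here has three steps.
\begin{enumerate}
\item
We average the law of the process over time and translations.
Differentiating the entropy shows that exchanging two sites at macroscopic distance $r$ changes this law by $O(r+1/N)$ in total variation (Lemma \ref{exchange}).
\item
Let $F$ be the difference between a local average of $\eta_{oe}(1-\eta_{te})$ over edges and the local average of $\eta_{x}(1-\eta_{y})$ over all pairs of sites.
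In $F^{2}$ we expand only one factor.
Two exchanges turn an edge into a given pair of sites, and they leave the other factor almost unchanged.
So the mean of $F^{2}$ is small (Theorem \ref{replacement}).
\item
It follows that the smoothed empirical density solves the limit equation up to small errors in $L^{2}$.
The energy inequality for the linear heat equation and Gronwall's inequality show that it is close to the solution.
The same energy inequality gives existence and uniqueness of the solution.
\end{enumerate}
There is no intermediate scale, and no limit of probability measures is taken.
The only tools used without proof are the forward equation and Dynkin's martingale for finite Markov chains, Fourier series, Gronwall's inequality and the contraction principle.
We do not recover the super exponential estimate of \cite{T}, which is useful for large deviations but is not needed for the hydrodynamic limit.

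Several ingredients come from earlier work.
The averaged law and the bound on entropy production are due to Guo, Papanicolaou and Varadhan \cite{GPV}.
Writing a long exchange as a product of exchanges along a path is the usual moving particle argument, as in \cite[Lemma 4.2]{T}.
The closest precedents for the second step are the replacement lemmas for polynomial functions of Gon\c{c}alves, Jara and Simon \cite{GJS}, of Bonorino, De Paula, Gon\c{c}alves and Neumann \cite{BDGN}, and of De Carlo, Gabrielli and Gon\c{c}alves \cite{DGG}.
We take from them the idea that exchanges alone can replace occupation variables in a product by averages, with no equivalence of ensembles.
In \cite{BDGN} and \cite{DGG} this is done inside the variational problem given by the entropy inequality and the Feynman--Kac formula, and the result is used in a compactness argument.
A bound in total variation can be applied to any bounded function, in particular to one containing the error $F$ itself.
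This gives the replacement in $L^{2}$ at once, and an $L^{2}$ bound is what lets us dispense with compactness.
The corrected test functions of Lemma \ref{corrector} are a standard device of periodic homogenization \cite{BLP}; for their use in particle systems see \cite{GJ}.

There are other ways to compare a particle system directly with its limit.
G\"{a}rtner \cite{Ga} uses a discrete Cole--Hopf transform, which is special to dimension one.
The relative entropy method of Yau \cite{Y}, sharpened for weakly asymmetric exclusion by Jara and Menezes \cite{JM}, also ends with Gronwall's inequality.
It requires a regular solution and an initial law close in entropy to a product measure.
The consistency--stability method of Menegaki and Mouhot \cite{MM} avoids block estimates for zero-range and Ginzburg--Landau processes.
On crystal lattices, Guan \cite{Gu} treats symmetric exclusion and zero-range processes in general periodic realizations by the entropy method, and Faggionato \cite{F} treats symmetric exclusion with random conductances by duality and homogenization.

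Section \ref{lattice} contains the geometric facts we need, and Section \ref{statement} states the theorem.
The first two steps are carried out in Section \ref{sec-replacement} and the third in Section \ref{sec-proof}.
The facts about the limit equation are proved in the appendix, Section \ref{appendix}.

\medskip
{\it Asymptotic notation.}
The letter $C$ denotes constants that depend only on the lattice, its realization, the potential $H$ and the time horizon $T$.
In particular, they do not depend on $N$, on the smoothing parameter $\epsilon\in(0,1]$ or on the initial law.
We write $o_{N}$ for a quantity that tends to $0$ as $N\to\infty$ with $\epsilon$ fixed, uniformly in times, points, vertices and configurations.

\section{The crystal lattice and its scaling limit}\label{lattice}

\subsection{Crystal lattices and harmonic maps}

We keep the setting of \cite{T}.
Let $X=(V,E)$ be a connected, locally finite graph; loops and multiple edges are allowed.
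Here $E$ is the set of oriented edges, and $oe$, $te$ and $\overline e$ are the origin, the terminus and the reversal of $e$.
We assume that $\Gamma\cong\mathbb{Z}^{d}$, $d\ge1$, acts freely on $X$ with finite quotient $X_{0}=(V_{0},E_{0})$.

Fix an isomorphism $\phi$ of $\Gamma$ onto a lattice in $\R^{d}$, and a {\it periodic harmonic map} $\Phi:V\to\R^{d}$.
With $\vv(e):=\Phi(te)-\Phi(oe)$, this means that
$$
\Phi(\sigma x)=\Phi(x)+\phi(\sigma),\qquad \sum_{e:\,oe=x}\vv(e)=0\qquad(x\in V,\ \sigma\in\Gamma).
$$
The vector $\vv(e)$ depends only on the image of $e$ in $E_{0}$.
Functions on $X_{0}$ will be regarded as functions on its coverings.
Put
$$
\D(x):=\frac14\sum_{e:\,oe=x}\vv(e)\vv(e)^{\top},\qquad
\D:=\frac{1}{|V_{0}|}\sum_{x\in V_{0}}\D(x),\qquad
\nabla\D\nabla:=\sum_{i,j}\D_{ij}\partial_{i}\partial_{j}.
$$
The sum of $\vv$ along a path from $x$ to $\sigma x$ is $\phi(\sigma)$.
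Hence the vectors $\vv(e)$ span $\R^{d}$, and $\D$ is positive definite.

\subsection{Scaling limits}

Let $X_{N}=(V_{N},E_{N})$ be the quotient of $X$ by $N\Gamma$, so that $|V_{N}|=|V_{0}|N^{d}$.
The group $\Gamma_{N}:=\Gamma/N\Gamma$ acts freely on $X_{N}$, and $\Phi/N$ induces a map
$$
\Phi_{N}:V_{N}\to\T:=\R^{d}/\phi(\Gamma).
$$
On $\T$ we write $dz$ for the Lebesgue measure of total mass one, $\|\cdot\|$ for the norm of $L^{2}(dz)$, and $|z|$ for the flat distance from $z$ to $0$.
The integral of $J$ against a measure $m$ is $\langle J,m\rangle$, and a function $w$ is identified with the measure $w\,dz$.

\begin{lem}\label{geometry}
{\upshape (i)} For a Lipschitz function $K$ on $\T$ and $z\in\T$, the average of $K(z-\Phi_{N}(x))$ over $x$ in a $\Gamma_{N}$-orbit, or over $x\in V_{N}$, differs from $\int K$ by at most $C\,\mathrm{Lip}(K)/N$.

{\upshape (ii)} The graph distance in $X_{N}$ satisfies $\dist(x,y)\le C(1+N|\Phi_{N}(x)-\Phi_{N}(y)|)$.
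\end{lem}

\begin{proof}
The image of an orbit is a translate of the grid $N^{-1}\phi(\Gamma)/\phi(\Gamma)$, so (i) is the error bound for a Riemann sum.

For (ii), choose lifts $\tilde x,\tilde y\in V$ with $|\Phi(\tilde x)-\Phi(\tilde y)|=N|\Phi_{N}(x)-\Phi_{N}(y)|$.
Write $\tilde x=\sigma a$ and $\tilde y=\sigma'a'$, with $a,a'$ in a fixed finite set of representatives of $V_{0}$.
Let $\ell$ be the word length of $\sigma-\sigma'$ in a fixed basis of $\Gamma$.
Then $\dist(\tilde x,\tilde y)\le C(1+\ell)$ by the triangle inequality, and
$\ell\le C|\phi(\sigma-\sigma')|\le C(1+|\Phi(\tilde x)-\Phi(\tilde y)|)$.
\end{proof}

The matrix $\D(x)$ may depend on $x$, as it does for the Kagom\'{e} lattice.
We remove this dependence by a small correction of the test function.
The Laplacian of the finite connected graph $X_{0}$ is symmetric and its kernel consists of the constants, so its range consists of all functions of mean zero.
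We can therefore fix a matrix-valued function $\Psi$ on $V_{0}$ with
\begin{equation}\label{cell}
\frac12\sum_{e:\,oe=x}\bigl(\Psi(te)-\Psi(x)\bigr)=\D-\D(x).
\end{equation}
For $J\in C^{\infty}(\T)$, $x\in V_{N}$ and $e\in E_{N}$, define
$$
J^{N}(x):=J(\Phi_{N}(x))+\frac{1}{N^{2}}\sum_{i,j}\Psi_{ij}(x)\,\partial_{i}\partial_{j}J(\Phi_{N}(x)),\qquad
\dd J^{N}(e):=J^{N}(te)-J^{N}(oe).
$$

\begin{lem}\label{corrector}
Up to errors bounded by $C\|J\|_{C^{3}}/N$,
$$
N\,\dd J^{N}(e)=\vv(e)\cdot\nabla J(\Phi_{N}(oe)),\qquad
\frac{N^{2}}{2}\sum_{e:\,oe=x}\dd J^{N}(e)=\nabla\D\nabla J(\Phi_{N}(x)).
$$
\end{lem}

\begin{proof}
Both follow from Taylor's formula.
In the second sum the terms of order $N$ cancel because $\Phi$ is harmonic.
The first summand of $J^{N}$ then contributes $\sum_{i,j}\D_{ij}(x)\partial_{i}\partial_{j}J$.
By (\ref{cell}), the second contributes $\sum_{i,j}(\D_{ij}-\D_{ij}(x))\partial_{i}\partial_{j}J$.
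\end{proof}

Let $p_{t}$ be the heat kernel of $\nabla\D\nabla$ on $\T$, that is, the density of the projection of a centered Gaussian vector with covariance $2t\D$.
For $t>0$ it is smooth and even, and
\begin{equation}\label{moment}
\int_{\T}p_{t}(z)\,dz=1,\qquad \int_{\T}|z|\,p_{t}(z)\,dz\le C\sqrt{t}.
\end{equation}
We write $P_{t}$ for convolution with $p_{t}$, acting on functions and on measures, and $P_{0}$ for the identity.

\section{Hydrodynamic limit for exclusion processes}\label{statement}

Let $Z_{N}:=\{0,1\}^{V_{N}}$, with the action $(\sigma\eta)_{x}:=\eta_{\sigma^{-1}x}$ of $\Gamma_{N}$.
Let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$ exchanged.
For $G:Z_{N}\to\R$ and $e\in E_{N}$, put
$$
\pi_{e}G(\eta):=G(\eta^{oe,te})-G(\eta),\qquad h_{x,y}(\eta):=\eta_{x}(1-\eta_{y}),\qquad h_{e}:=h_{oe,te}.
$$
Fix an arbitrary $T>0$ and $H\in C^{1,2}([0,T]\times\T)$.
The {\it weakly asymmetric simple exclusion process} $\eta(t)$ is the Markov chain on $Z_{N}$ generated by $N^{2}L_{N}^{H}$, where
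$$
L_{N}^{H}G:=\frac12\sum_{e\in E_{N}}c_{e}(t)\,h_{e}\,\pi_{e}G,\qquad
c_{e}(t):=\exp\bigl[H(t,\Phi_{N}(te))-H(t,\Phi_{N}(oe))\bigr].
$$
By Taylor's formula,
\begin{equation}\label{rates}
\bigl|N(c_{e}(t)-1)-\vv(e)\cdot\nabla H(t,\Phi_{N}(oe))\bigr|\le C/N.
\end{equation}
We write $\mu^{N}$ for the initial law, $\mathbb{P}_{N}^{H}$ for the law of the process and $\E$ for its expectation.
The {\it empirical density} is
$$
\xi_{N}(t):=\frac{1}{|V_{N}|}\sum_{x\in V_{N}}\eta_{x}(t)\,\delta_{\Phi_{N}(x)}.
$$

With $\nabla_{\vv(e)}:=\vv(e)\cdot\nabla$, the limit equation is
\begin{equation}\label{pde}
\partial_{t}\rho=\nabla\D\nabla\rho-\frac{1}{2|V_{0}|}\sum_{e\in E_{0}}\nabla_{\vv(e)}\bigl(\rho(1-\rho)\nabla_{\vv(e)}H\bigr),\qquad\rho(0,\cdot)=\rho_{0}.
\end{equation}
It can be written as $\partial_{t}\rho=\nabla\D\nabla\rho-\dv(\rho(1-\rho)b)$, where
$$
b_{e}:=\frac{1}{2|V_{0}|}\bigl(\nabla_{\vv(e)}H\bigr)\vv(e),\qquad b:=\sum_{e\in E_{0}}b_{e}.
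$$
These vector fields are bounded and Lipschitz in space, uniformly in time.

\begin{Def}
Let $w_{0}\in L^{2}(\T)$ and $Q\in L^{2}([0,T]\times\T;\R^{d})$.
A measurable function $w$ with $\sup_{t}\|w_{t}\|<\infty$ is a solution with data $(w_{0},Q)$ if it satisfies $\partial_{t}w=\nabla\D\nabla w-\dv Q$ in the following sense: for all $t\in[0,T]$ and $J\in C^{1,2}([0,T]\times\T)$,
\begin{equation}\label{weak}
\langle J_{t},w_{t}\rangle-\langle J_{0},w_{0}\rangle
=\int_{0}^{t}\Bigl\{\langle(\partial_{s}+\nabla\D\nabla)J_{s},w_{s}\rangle+\langle\nabla J_{s},Q_{s}\rangle\Bigr\}ds.
\end{equation}
A weak solution of {\upshape (\ref{pde})} is a bounded function $\rho$ that is a solution with data $(\rho_{0},\rho(1-\rho)b)$.
\end{Def}

\begin{thm}[{Tanaka \cite[Theorem 3.1]{T}}]\label{main}
Let $\rho_{0}:\T\to[0,1]$ be measurable.
Suppose that for all $J\in C(\T)$ and $\delta>0$,
$$
\lim_{N\to\infty}\mu^{N}\Bigl[\bigl|\langle J,\xi_{N}(0)\rangle-\langle J,\rho_{0}\rangle\bigr|>\delta\Bigr]=0.
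$$
Then {\upshape (\ref{pde})} has a unique weak solution $\rho$.
It takes values in $[0,1]$, its energy $\int_{0}^{T}\|\nabla\rho_{t}\|^{2}dt$ is finite, and for all $t\in[0,T]$, $J\in C(\T)$ and $\delta>0$,
$$
\lim_{N\to\infty}\mathbb{P}_{N}^{H}\Bigl[\bigl|\langle J,\xi_{N}(t)\rangle-\langle J,\rho_{t}\rangle\bigr|>\delta\Bigr]=0.
$$
\end{thm}

\section{Replacement theorem}\label{sec-replacement}

The microscopic counterpart of $\rho(1-\rho)b$ is the vector-valued measure
$$
W_{N}(t):=\frac{1}{N^{d}}\sum_{e\in E_{N}}h_{e}(\eta(t))\,b_{e}(t,\Phi_{N}(oe))\,\delta_{\Phi_{N}(oe)}.
$$
Put $\chi(a):=\max\{a(1-a),0\}$.
This function is bounded and $1$-Lipschitz on $\R$, and it equals $a(1-a)$ on $[0,1]$.
In this section the initial laws are arbitrary.

\begin{thm}\label{replacement}
For every $\epsilon\in(0,1]$,
$$
\E\int_{0}^{T}\bigl\|P_{\epsilon}W_{N}(t)-\chi(P_{\epsilon}\xi_{N}(t))\,b(t)\bigr\|^{2}dt\le C\sqrt{\epsilon}+o_{N}.
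$$
\end{thm}

\subsection{The exchange estimate}

Let $\overline{\E}$ be the expectation under the law averaged over time and translations:
$$
\overline{\E}[G]:=\frac{1}{TN^{d}}\sum_{\sigma\in\Gamma_{N}}\int_{0}^{T}\E\bigl[G(\sigma\eta(t))\bigr]dt.
$$

\begin{lem}\label{exchange}
For all $x,y\in V_{N}$ and all $G:Z_{N}\to\R$,
$$
\Bigl|\overline{\E}\bigl[G(\eta^{x,y})-G(\eta)\bigr]\Bigr|\le C\|G\|_{\infty}\Bigl(|\Phi_{N}(x)-\Phi_{N}(y)|+\frac1N\Bigr).
$$
\end{lem}

\begin{proof}
The left side is continuous in $\mu^{N}$, so we may assume that $\mu^{N}$ charges every configuration.
Then so does the law $\mu_{t}$ of $\eta(t)$.
Put
$$
S(t):=\sum_{\eta}\mu_{t}\log\mu_{t},\qquad \psi:=\sqrt{\mu_{t}},\qquad
a_{e}(t):=N\Bigl(\sum_{\eta}(\pi_{e}\psi)^{2}\Bigr)^{1/2}.
$$
Pairing $e$ with $\overline e$, we write $L_{N}^{H}=\frac14\sum_{e}\tilde c_{e}\pi_{e}$.
Here $\tilde c_{e}:=c_{e}h_{e}+c_{\overline e}h_{\overline e}$ if $\eta_{oe}\ne\eta_{te}$, and $\tilde c_{e}:=1$ otherwise, in which case the exchange has no effect.
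By (\ref{rates}), $|\tilde c_{e}-1|\le C/N$.
The forward equation and the inequality $\log s\le s-1$ give
$$
S'(t)=\frac{N^{2}}{4}\sum_{e}\sum_{\eta}\tilde c_{e}\,\psi^{2}\,\pi_{e}(\log\psi^{2})
\le\frac{N^{2}}{2}\sum_{e}\sum_{\eta}\tilde c_{e}\,\psi\,\pi_{e}\psi.
$$
An exchange is a bijection of $Z_{N}$, so $\sum_{\eta}\psi\,\pi_{e}\psi=-a_{e}^{2}/(2N^{2})$.
Since $\sum_{\eta}\psi^{2}=1$, the Cauchy--Schwarz inequality gives $\sum_{\eta}(\tilde c_{e}-1)\psi\,\pi_{e}\psi\le Ca_{e}/N^{2}$.
Therefore
$$
S'(t)\le\sum_{e\in E_{N}}\Bigl(Ca_{e}-\frac{a_{e}^{2}}{4}\Bigr)\le\sum_{e\in E_{N}}\bigl((C+1)^{2}-a_{e}\bigr).
$$
As $-|V_{N}|\log2\le S\le0$, integration yields
\begin{equation}\label{production}
\int_{0}^{T}\sum_{e\in E_{N}}a_{e}(t)\,dt\le CN^{d}.
\end{equation}

Factoring $\pi_{e}(\psi^{2})$ as a difference of squares and using Cauchy--Schwarz again, we get
$$
\bigl|\E[\pi_{e}G(\eta(t))]\bigr|=\Bigl|\sum_{\eta}G\,\pi_{e}(\psi^{2})\Bigr|\le\frac{2\|G\|_{\infty}}{N}\,a_{e}(t)
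$$
for every $G$ and $e$.
Now $(\pi_{e}G)(\sigma\eta)=\pi_{\sigma^{-1}e}(G\circ\sigma)(\eta)$, and the edges $\sigma^{-1}e$, $\sigma\in\Gamma_{N}$, are distinct.
Hence (\ref{production}) gives
\begin{equation}\label{edge}
\bigl|\overline{\E}[\pi_{e}G]\bigr|\le C\|G\|_{\infty}/N\qquad\text{for every $G$ and every $e\in E_{N}$}.
\end{equation}

Finally, let $x\neq y$ and let $e_{1},\dots,e_{l}$ be a shortest path from $x$ to $y$.
The exchange of $x$ and $y$ is the composition of the $2l-1$ exchanges along $e_{1},\dots,e_{l-1},e_{l},e_{l-1},\dots,e_{1}$.
Composing $G$ with exchanges preserves $\|G\|_{\infty}$, so we may apply (\ref{edge}) $2l-1$ times.
Lemma \ref{geometry}(ii) bounds $l$ and gives the claim.
\end{proof}

\subsection{The proof of Theorem \ref{replacement}}

\begin{proof}[Proof of Theorem \ref{replacement}]
Fix $z\in\T$ and $e\in E_{0}$.
We may assume that $\vv(e)\ne0$, since otherwise $b_{e}=0$.
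Let $f$ range over the $N^{d}$ lifts of $e$ to $E_{N}$; for large $N$ we have $of\ne tf$.
Let $x,y$ range over $V_{N}$, and let $\Av$ denote the uniform average over $(f,x,y)$.
Put
$$
\omega_{x}:=p_{\epsilon}(z-\Phi_{N}(x)),\qquad r_{x}:=|z-\Phi_{N}(x)|.
$$
By Lemma \ref{geometry}(i) and (\ref{moment}),
\begin{equation}\label{weights}
\Av\omega_{x}=1+o_{N},\qquad \Av\omega_{x}r_{x}\le C\sqrt{\epsilon}+o_{N},
\end{equation}
and the same holds with $of$ in place of $x$.
Define
$$
F(\eta)=F_{z}(\eta):=\Av\omega_{of}h_{f}(\eta)-\chi\bigl(\Av\omega_{x}\eta_{x}\bigr).
$$

We have $P_{\epsilon}\xi_{N}(t)(z)=\Av\omega_{x}\eta_{x}(t)$, and the contribution of $e$ to $P_{\epsilon}W_{N}(t)(z)$ is $\Av\omega_{of}h_{f}(\eta(t))\,b_{e}(t,\Phi_{N}(of))$.
By (\ref{weights}), replacing $b_{e}(t,\Phi_{N}(of))$ here by $b_{e}(t,z)$ costs at most $C\sqrt{\epsilon}+o_{N}$.
It therefore suffices to bound
$$
\E\int_{0}^{T}\!\!\int_{\T}F_{z}(\eta(t))^{2}\,dz\,dt=T\int_{\T}\overline{\E}[F_{z}^{2}]\,dz,
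$$
where the equality holds because $F_{z}(\sigma\eta)=F_{z-\phi(\sigma)/N}(\eta)$.
We show that $\overline{\E}[F^{2}]\le C\sqrt{\epsilon}+o_{N}$.

For large $N$ we have $|F|\le2$.
Changing $\eta$ at one site changes $F$ by at most $C\|p_{\epsilon}\|_{\infty}N^{-d}=o_{N}$.
Moreover, $u:=\Av\omega_{x}\eta_{x}$ and $m:=\Av\omega_{x}$ satisfy $0\le u\le m=1+o_{N}$, so
$$
\chi(u)=u(m-u)+o_{N}=\Av\omega_{x}\omega_{y}h_{x,y}+o_{N}.
$$
Using this and (\ref{weights}) in one of the two factors of $F^{2}$, we obtain
\begin{equation}\label{square}
\overline{\E}[F^{2}]=\Av\Bigl(\omega_{of}\,\omega_{x}\,\omega_{y}\;\overline{\E}\bigl[(h_{f}-h_{x,y})F\bigr]\Bigr)+o_{N}.
\end{equation}

The triples for which $of,tf,x,y$ are not distinct form a fraction at most $5/|V_{N}|$ of all triples, so they contribute $o_{N}$.
For any other triple, let $\tau\eta$ be obtained from $\eta$ by exchanging $of$ with $x$ and $tf$ with $y$.
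Then $h_{x,y}(\eta)=h_{f}(\tau\eta)$ and $F(\eta)=F(\tau\eta)+o_{N}$.
With $G:=h_{f}F$, two applications of Lemma \ref{exchange} give
\begin{align*}
\overline{\E}\bigl[(h_{f}-h_{x,y})F\bigr]
&=\overline{\E}\bigl[G(\eta)-G(\tau\eta)\bigr]+o_{N}\\
&\le C\bigl(|\Phi_{N}(of)-\Phi_{N}(x)|+|\Phi_{N}(tf)-\Phi_{N}(y)|\bigr)+o_{N}\\
&\le C(r_{of}+r_{x}+r_{y})+o_{N}.
\end{align*}
Inserting this in (\ref{square}) and using (\ref{weights}), we get $\overline{\E}[F^{2}]\le C\sqrt{\epsilon}+o_{N}$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Duhamel's formula for the empirical density}

\begin{lem}\label{duhamel}
For $J\in C^{\infty}(\T)$ and $t\in[0,T]$, put
$$
R_{N}(t,J):=\langle J,\xi_{N}(t)\rangle-\langle P_{t}J,\xi_{N}(0)\rangle-\int_{0}^{t}\langle\nabla P_{t-s}J,W_{N}(s)\rangle\,ds.
$$
Then $\E[R_{N}(t,J)^{2}]\le C\|J\|_{C^{4}}^{2}/N$.
\end{lem}

\begin{proof}
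We may assume that $\|J\|_{C^{4}}\le1$.
For $0\le s\le t$ put $J_{s}:=P_{t-s}J$, so that $\|J_{s}\|_{C^{4}}\le1$ and $\partial_{s}J_{s}=-\nabla\D\nabla J_{s}$.
Let
$$
Y_{s}(\eta):=\frac{1}{|V_{N}|}\sum_{x\in V_{N}}J_{s}^{N}(x)\,\eta_{x},
\qquad\text{so that}\qquad h_{e}\,\pi_{e}Y_{s}=\frac{h_{e}\,\dd J_{s}^{N}(e)}{|V_{N}|}.
$$
Since $\dd J_{s}^{N}(\overline e)=-\dd J_{s}^{N}(e)$, we have $\sum_{e}\eta_{oe}\eta_{te}\,\dd J_{s}^{N}(e)=0$.
Writing $c_{e}=1+(c_{e}-1)$, we find at $\eta=\eta(s)$ that
\begin{align}
N^{2}L_{N}^{H}Y_{s}
&=\frac{N^{2}}{2|V_{N}|}\sum_{e\in E_{N}}\eta_{oe}\,\dd J_{s}^{N}(e)
+\frac{N^{2}}{2|V_{N}|}\sum_{e\in E_{N}}h_{e}\,(c_{e}(s)-1)\,\dd J_{s}^{N}(e)\nonumber\\
&=\langle\nabla\D\nabla J_{s},\xi_{N}(s)\rangle+\langle\nabla J_{s},W_{N}(s)\rangle+O(1/N),\label{drift}
\end{align}
by Lemma \ref{corrector} and (\ref{rates}).
By the definition of $J_{s}^{N}$, we also have
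$$
Y_{s}=\langle J_{s},\xi_{N}(s)\rangle+O(N^{-2}),\qquad
\partial_{s}Y_{s}=-\langle\nabla\D\nabla J_{s},\xi_{N}(s)\rangle+O(N^{-2}).
$$
Hence $R_{N}(t,J)$ differs by at most $C/N$ from the value at time $t$ of Dynkin's martingale,
$$
M_{t}:=Y_{t}(\eta(t))-Y_{0}(\eta(0))-\int_{0}^{t}(\partial_{s}+N^{2}L_{N}^{H})Y_{s}(\eta(s))\,ds.
$$
Its second moment is
$$
\E[M_{t}^{2}]=\E\int_{0}^{t}\frac{N^{2}}{2}\sum_{e\in E_{N}}c_{e}(s)\,h_{e}\,(\pi_{e}Y_{s})^{2}\,ds
\le\frac{C|E_{N}|}{|V_{N}|^{2}}\le\frac{C}{N^{d}},
$$
which proves the lemma.
\end{proof}

\subsection{Application of the replacement theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{existence}, there is a function $\rho$ of finite energy that is a solution with data $(\rho_{0},\chi(\rho)b)$.
Fix $\epsilon\in(0,1]$ and put
$$
u_{N}(t):=P_{\epsilon}\xi_{N}(t),\qquad A_{N}(t):=\E\|u_{N}(t)-\rho_{t}\|^{2}.
$$
We have $0\le u_{N}\le\|p_{\epsilon}\|_{\infty}$, and by hypothesis $u_{N}(0,z)\to P_{\epsilon}\rho_{0}(z)$ in probability for each $z$.
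So $A_{N}$ is bounded, and $A_{N}(0)\to\|P_{\epsilon}\rho_{0}-\rho_{0}\|^{2}$ by bounded convergence.

For each path of the process, let $w_{N}$ be the solution with data $(u_{N}(0),P_{\epsilon}W_{N})$ given by Lemma \ref{linear}.
The operator $P_{\epsilon}$ is symmetric and commutes with $P_{t}$ and $\nabla$.
Formula (\ref{mild}) therefore shows that for smooth $J$,
$$
\langle J,u_{N}(t)-w_{N}(t)\rangle=R_{N}(t,P_{\epsilon}J)=\int_{\T}J(z)\,R_{N}\bigl(t,p_{\epsilon}(z-\cdot)\bigr)\,dz.
$$
Thus $u_{N}(t,z)-w_{N}(t,z)=R_{N}(t,p_{\epsilon}(z-\cdot))$ for almost every $z$, and Lemma \ref{duhamel} gives $\E\|u_{N}(t)-w_{N}(t)\|^{2}=o_{N}$.

The difference $w_{N}-\rho$ is the solution with data $(u_{N}(0)-\rho_{0},Q)$, where
$$
Q=\bigl(P_{\epsilon}W_{N}-\chi(u_{N})b\bigr)+\bigl(\chi(u_{N})-\chi(\rho)\bigr)b.
$$
We apply the energy inequality (\ref{energy}) to it.
The first part of $Q$ is controlled by Theorem \ref{replacement}, and the second is bounded by $C|u_{N}-\rho|$.
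We obtain
$$
A_{N}(t)\le2A_{N}(0)+C\sqrt{\epsilon}+o_{N}+C\int_{0}^{t}A_{N}(s)\,ds.
$$
By Gronwall's inequality,
\begin{equation}\label{final}
\limsup_{N\to\infty}\sup_{0\le t\le T}A_{N}(t)\le C\bigl(\|P_{\epsilon}\rho_{0}-\rho_{0}\|^{2}+\sqrt{\epsilon}\bigr).
\end{equation}
Let $J\in C(\T)$.
Since $\xi_{N}(t)$ has mass at most one,
$$
\E\bigl|\langle J,\xi_{N}(t)\rangle-\langle J,\rho_{t}\rangle\bigr|\le\|J-P_{\epsilon}J\|_{\infty}+\|J\|\,A_{N}(t)^{1/2}.
$$
Let $N\to\infty$ and then $\epsilon\to0$.
By (\ref{final}), $\langle J,\xi_{N}(t)\rangle\to\langle J,\rho_{t}\rangle$ in mean, and hence in probability, for every $t\in[0,T]$.

It remains to identify $\rho$.
For smooth $J\ge0$, the number $\langle J,\xi_{N}(t)\rangle$ lies between $0$ and $|V_{N}|^{-1}\sum_{x}J(\Phi_{N}(x))$.
In the limit, $0\le\langle J,\rho_{t}\rangle\le\int J$.
Thus $0\le\rho_{t}\le1$ almost everywhere, and $\chi(\rho)=\rho(1-\rho)$.
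So $\rho$ is a weak solution of (\ref{pde}), and by Lemma \ref{existence} it is the only one.
\end{proof}

{\it Remark 1.}
The argument in \cite{T} also gives convergence of paths, and this follows here as well.
For a fixed smooth $J$, the computation (\ref{drift}) writes $\langle J,\xi_{N}(t)\rangle$, up to $O(1/N)$, as the sum of a martingale and a function of $t$ whose Lipschitz constant is bounded uniformly in $N$.
The supremum of the martingale tends to $0$ in $L^{2}$ by Doob's inequality, and $t\mapsto\langle J,\rho_{t}\rangle$ is Lipschitz by (\ref{weak}).
Applying the theorem on a fine grid of times, we get $\sup_{t\le T}|\langle J,\xi_{N}(t)\rangle-\langle J,\rho_{t}\rangle|\to0$ in probability.
Uniform approximation extends this to continuous $J$.

\medskip
{\it Remark 2.}
We never used that $\nabla H$ is a gradient.
Let $B$ be a continuous vector field on $[0,T]\times\T$ that is uniformly Lipschitz in space, and take $c_{e}(t)=\exp[\vv(e)\cdot B(t,\Phi_{N}(oe))/N]$.
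Then (\ref{rates}) and the whole proof hold with $B$ in place of $\nabla H$.
This includes constant fields, which lead to the viscous Burgers equation and are not treated in \cite{T}.

\section{Appendix}\label{appendix}

The two lemmas below are classical and do not involve the particle system.
We prove them for completeness.

\subsection{Energy estimate}

Let $\kappa>0$ be the smallest eigenvalue of $\D$.

\begin{lem}\label{linear}
For $w_{0}\in L^{2}(\T)$ and $Q\in L^{2}([0,T]\times\T;\R^{d})$, there is exactly one solution $w$ with data $(w_{0},Q)$.
For all $t\in[0,T]$ and $J\in C^{\infty}(\T)$, it satisfies
\begin{gather}
\langle J,w_{t}\rangle=\langle P_{t}J,w_{0}\rangle+\int_{0}^{t}\langle\nabla P_{t-s}J,Q_{s}\rangle\,ds,\label{mild}\\
\|w_{t}\|^{2}+\kappa\int_{0}^{t}\|\nabla w_{s}\|^{2}ds\le\|w_{0}\|^{2}+\frac1\kappa\int_{0}^{t}\|Q_{s}\|^{2}ds.\label{energy}
\end{gather}
\end{lem}

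\begin{proof}
For $k\in\R^{d}$ with $k\cdot\phi(\Gamma)\subset2\pi\mathbb{Z}$, write $\hat w_{t}(k):=\langle e^{-ik\cdot z},w_{t}\rangle$ and $q:=k\cdot\D k\ge\kappa|k|^{2}$.
For $J=e^{-ik\cdot z}$, equation (\ref{weak}) is the integrated form of $\partial_{t}\hat w_{t}=-q\hat w_{t}-ik\cdot\hat Q_{t}$.
Its only solution is
$$
\hat w_{t}(k)=e^{-qt}\hat w_{0}(k)-i\int_{0}^{t}e^{-q(t-s)}\,k\cdot\hat Q_{s}(k)\,ds.
$$
This proves uniqueness.
Conversely, define $\hat w_{t}(k)$ by this formula.
For almost every $t$,
$$
\partial_{t}|\hat w_{t}|^{2}\le-2\kappa|k|^{2}|\hat w_{t}|^{2}+2|k|\,|\hat w_{t}|\,|\hat Q_{t}|
\le-\kappa|k|^{2}|\hat w_{t}|^{2}+\kappa^{-1}|\hat Q_{t}|^{2}.
$$
Integrating in $t$ and summing over $k$, we see that these coefficients define a function $w$ satisfying (\ref{energy}).
By construction, (\ref{weak}) and (\ref{mild}) hold when $J$ is a trigonometric polynomial in space.
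They extend to general $J$ by taking Fej\'{e}r means in space.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lem}\label{existence}
Let $\rho_{0}:\T\to[0,1]$ be measurable.
There is a function $\rho$ with $\int_{0}^{T}\|\nabla\rho_{t}\|^{2}dt<\infty$ that is a solution with data $(\rho_{0},\chi(\rho)b)$.
Equation {\upshape (\ref{pde})} has at most one weak solution.
\end{lem}

\begin{proof}
For $u\in L^{2}([0,T]\times\T)$, let $\mathcal{S}u$ be the solution with data $(\rho_{0},\chi(u)b)$.
By linearity and (\ref{energy}),
$$
\|(\mathcal{S}u-\mathcal{S}u')_{t}\|^{2}\le C\int_{0}^{t}\|u_{s}-u'_{s}\|^{2}ds.
$$
Hence, for $\lambda>C$, the map $\mathcal{S}$ is a strict contraction in the norm $(\int_{0}^{T}e^{-\lambda t}\|u_{t}\|^{2}dt)^{1/2}$.
Its fixed point $\rho=\mathcal{S}\rho$ is the required solution, and it has finite energy by (\ref{energy}).

Let $\rho,\rho'$ be weak solutions of (\ref{pde}).
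They are bounded, and $a\mapsto a(1-a)$ is Lipschitz on bounded sets.
So (\ref{energy}) bounds $\|\rho_{t}-\rho'_{t}\|^{2}$ by a constant multiple of $\int_{0}^{t}\|\rho_{s}-\rho'_{s}\|^{2}ds$.
Gronwall's inequality gives $\rho_{t}=\rho'_{t}$ for every $t$.
\end{proof}

\end{document}
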